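\documentclass[aps,pra,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact closing of all Floquet gaps of the lowest band in an optical lattice using a multi-tone drive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic driving folds infinitely many excited bands of an optical lattice onto the lowest one, and multi-photon processes turn the crossings into gaps.
A second tone can close one or two of these gaps.
We prove that all of them can be closed at once.
For a sinusoidal lattice of any depth, every sufficiently weak drive with finitely many off-resonant harmonics can be completed by further harmonics of position and depth modulation such that the lowest band decouples exactly from all other bands at every quasimomentum.
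The completion is locally unique and its amplitudes decay exponentially with the harmonic number.
The resulting Floquet band is analytic, has exponentially localized Wannier functions, and follows a static tight-binding model for all times.
The proof treats a single particle in the continuum, with no truncation in band index or photon number.
\end{abstract}

\maketitle

Lattice models of quantum matter rest on the existence of isolated energy bands.
An isolated band of a one-dimensional crystal depends analytically on quasimomentum and is spanned by exponentially localized orbitals \cite{Kohn}.
Floquet engineering reshapes such a band by periodic driving \cite{Holthaus,Eckardt,Rudner}, but it also removes the isolation.
Quasienergy is defined only up to multiples of the driving frequency, so infinitely many excited bands cross the band of interest.
The avoided crossings cause interband heating \cite{Weinberg,Straeter}, and their proliferation is a known obstacle to following Floquet states as functions of a parameter \cite{Hone}.
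Single-band descriptions of driven continuum lattices are therefore treated as approximations, valid in a window of frequencies and times \cite{Sun} or for spectrally localized wave packets \cite{Sagiv}.

Interference between excitation paths offers a way to remove avoided crossings.
In this work we show that it can remove all of them for the lowest band of a sinusoidal lattice.
Only the position and the depth of the lattice need to be modulated.
We construct the waveform as a power series in the driving strength and prove that the series converges.

Interference between position and depth modulation was used to control vibrational excitations in Ref.~\cite{Zhuang}, and a second tone suppressed dissipation in a driven Hubbard system in Ref.~\cite{Viebahn}.
The closest earlier work is that of Sandholzer \emph{et al.} \cite{Sandholzer}.
They closed one gap of a two-photon $s$--$p$ resonance, or both gaps of a three-photon resonance, and explained the data with a perturbative two-band model.
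Chen, Zhu and Viebahn extended the method to strong interactions and suggested adding many harmonics \cite{Chen}.
Several tones have also been used to optimize band shapes numerically \cite{Castro}, to control the windings of two quasienergy gaps separately \cite{Zhao}, and to suppress parametric instabilities \cite{Cruickshank}.
These schemes address a few resonances or a few bands.
Time-periodic potentials with only finitely many open resonances are known from the finite-gap theory of the Kadomtsev-Petviashvili equation \cite{Krichever}, but they require the whole spatial profile to be tailored.
We are not aware of an earlier exact decoupling for a periodically modulated sinusoidal lattice.

We consider a lattice of depth $V_0$ formed by light of wave vector $k_L$.
With $\hbar=1$, lengths in units of $1/2k_L$ and energies in units of four recoil energies $E_{\rm rec}$, the Hamiltonian is
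\begin{equation}
\hat H(t)=\hat p^2-2v\,e^{a(t)}\cos[\hat x-\theta(t)],\qquad v=\frac{V_0}{16E_{\rm rec}} .
\end{equation}
The depth modulation $a$ and the displacement $\theta$ are real, with period $2\pi/\omega$ and zero mean.
We set $f_\pm=a\mp i\theta$ and expand periodic functions as $y(t)=\sum_m y_me^{-im\omega t}$.
A drive is then specified by its tones $d_m=(f_{+,m},f_{-,m})\in\mathbb C^2$ for $m\ge1$, and we measure its size by $\|d\|=\sup_m m^4|d_m|$.
A Floquet-Bloch wave of quasimomentum $q$ has the form $e^{-i\varepsilon t}\sum_{k\in q+\Z}\psi(k,t)e^{ikx}$, where $\psi$ is periodic in time and
\begin{equation}
(k^2-\varepsilon-i\partial_t)\psi(k)=v e^{f_+}\psi(k-1)+v e^{f_-}\psi(k+1).
\label{floquet}
\end{equation}
The static bands are $E_0(q)<E_1(q)<\dots$, and $u(k)>0$ is the normalized Bloch vector of the lowest band.

We call a harmonic $m$ resonant if $m\omega=E_n(q)-E_0(q)$ for some $n$ and some real $q$.
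The construction starts from two properties of the static lattice, both derived in the Supplemental material.
First, a resonant harmonic is resonant at exactly one pair of quasimomenta $\pm q_m$, which may merge at the center or edge of the zone.
Second, the couplings that the tone $d_m$ induces at these two points are independent.
To first order they are proportional to
\begin{equation}
M_+f_{+,m}+M_-f_{-,m}\qquad\text{and}\qquad M_-f_{+,m}+M_+f_{-,m},
\end{equation}
where $M_\pm$ are the interband matrix elements of $e^{\pm i\hat x}$, and $M_+^2\ne M_-^2$ whenever the two points are distinct.
Each harmonic thus poses two complex conditions and supplies two complex amplitudes.
Position modulation alone supplies only one.
Our main result is that the infinite nonlinear system of conditions can be solved.

\medskip
\noindent\textbf{Theorem.}
\emph{Let $v>0$ and $\omega>0$, and let $\F$ be a finite set of nonresonant harmonics with largest element $m_*$.
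There are constants $\eta,\delta,C>0$ and a set $\R$ of harmonics, disjoint from $\F$ and containing all resonant ones, with the following property.
For every drive $\xi$ supported on $\F$ with $\|\xi\|<\delta$ there is a drive $d(\xi)$ supported on $\R$, real analytic in $\xi$, such that:}

\emph{(i) For the total drive $\xi+d(\xi)$, Eq.~(\ref{floquet}) has a solution $\psi(k,t)$, $\varepsilon(k)$ that is holomorphic in the strip $|\im k|<\eta$ and continuous up to its boundary.
The quasienergy has period one and is real on the real axis.
Uniformly in $q$ and $t$,}
\begin{equation}
\|\psi-u\|_{\ell^2(q+\Z)}\le C\|\xi\|,\qquad |\varepsilon(q)-E_0(q)|\le C\|\xi\|^2 .
\end{equation}

\emph{(ii) The added tones satisfy $|d_m(\xi)|\le(C\|\xi\|)^{\max(2,\,m/m_*)}$.}

\emph{(iii) No other small drive on $\R$, added to $\xi$, admits a solution that is holomorphic in the same sense and uniformly close to $(u,E_0)$.}
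\medskip

At an avoided crossing, a continuous branch of Floquet states changes its character from one band to the other.
The branch in (i) stays close to the static $s$ band throughout the zone.
It therefore passes through every crossing, whatever the band index and photon number.
This is the sense in which all gaps are closed.

The theorem yields an exact lattice model.
We normalize $\psi$ in each fiber, which preserves holomorphy because the squared norm is independent of time and continues to a holomorphic function close to one.
The Wannier function $w(x,t)=(2\pi)^{-1/2}\int\psi(k,t)e^{ikx}\,dk$ has orthonormal lattice translates, and shifting the contour shows that $e^{\eta|x|}w$ is square integrable.
By Eq.~(\ref{floquet}), the state $\sum_j\beta_j(t)\,w(x-2\pi j,t)$ solves the continuum Schr\"odinger equation if and only if
\begin{equation}
i\dot\beta_j=\sum_l J_{j-l}\beta_l,\qquad J_j=\int_0^1\varepsilon(q)e^{2\pi ijq}\,dq=O(e^{-2\pi\eta|j|}).
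\end{equation}
A particle prepared in this band never leaves it.
If only the tones $m\le M$ are applied, (ii) and Duhamel's formula bound the leaked amplitude after a time $t$ by a constant times $t\,(C\|\xi\|)^{(M+1)/m_*}$.
The guaranteed lifetime then grows exponentially with the number of tones.

Counting conditions is not enough to prove the theorem.
The matrix elements through which the $m$th tone acts decay faster than any power of $m$, and one must divide by them at every order of perturbation theory.
In the Appendix we first solve Eq.~(\ref{floquet}) at complex quasimomentum, where there are no resonances, in the spirit of Ref.~\cite{Thomas}.
We then expand the solution in Bessel functions that follow the instantaneous position and depth of the lattice.
This basis absorbs the small matrix elements, and the ordinary implicit function theorem determines the waveform.
Finally we identify this convergent solution with the formal series in which all resonances cancel, following the logic of the counterterm method \cite{Moser}.

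As an example we take single-frequency shaking with nonresonant $\omega$, written as $\theta=(K/\pi\omega)\cos\omega t$ with the driving strength $K$ of Ref.~\cite{Sandholzer}.
This drive is invariant under time reversal and under reflection combined with a half-period shift.
By (iii) the completion inherits both symmetries, so the full waveform is
\begin{equation}
\theta(t)=\frac{K}{\pi\omega}\cos\omega t+\sum_{m=3,5,\dots}\Theta_m\cos m\omega t,\qquad
a(t)=\sum_{m=2,4,\dots}A_m\cos m\omega t,
\end{equation}
with real coefficients bounded by $(C|K|)^m$.
When the first resonance is a three-photon process, the leading correction is the third harmonic of the mirror motion used in Refs.~\cite{Sandholzer,Chen}.
For a two-photon resonance it is a depth modulation at $2\omega$, as in Ref.~\cite{Zhuang}.
This closes both gaps, whereas the second harmonic of the mirror motion in Ref.~\cite{Sandholzer} closes one and widens the other.
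The added tones do not affect the leading change of the dispersion.
Second-order perturbation theory in the comoving frame gives
\begin{equation}
\varepsilon(q)=E_0(q)-\frac{K^2}{2\pi^2}\sum_{n\ge1}\frac{|p_{n0}(q)|^2\,(E_n-E_0)}{(E_n-E_0)^2-\omega^2}+O(K^4),
\end{equation}
where $p_{n0}$ are the momentum matrix elements.
Here this familiar expression is the beginning of a series that converges uniformly over the zone.

We have shown that interband heating of a single particle in a weakly driven sinusoidal lattice can be eliminated completely by the choice of waveform.
The result extends to separable square and cubic lattices by treating each axis on its own.
We have not estimated the threshold $\delta$, so we do not claim that the strengths $K\simeq1$--$1.5$ used in experiments are covered.
Interactions, traps and static forces are also outside the theorem.
The exact band provides a reference against which heating from these sources can be defined.
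It remains open how far the family of decoupling waveforms continues toward strong driving.

\appendix

\section{Convergent cancellation of all interband resonances}

We write $(Sy)(k)=y(k-1)$ and $h(q)=k^2-v(S+S^{-1})$ on $\ell^2(q+\Z)$, and use the bilinear pairing $\langle y,z\rangle=\sum_ky(k)z(k)$.
A vector-valued function of $q$ is called holomorphic if $q\mapsto(y(q+n))_{n\in\Z}$ is holomorphic in $\ell^2$.
Constants $C$ depend only on $v$, $\omega$ and $\F$.
The Hill discriminant $\Delta$ and Lemmas S1 and S2 are found in the Supplemental material.

\subsection{Complex quasimomentum}

Define
\begin{equation}
L_m(q)=h(q)-E_0(q)-m\omega,\qquad D_m(q)=\Delta\big(E_0(q)+m\omega\big)-\cos2\pi q .
\end{equation}
The function $D_m$ is even and periodic, and $D_mL_m^{-1}$ is holomorphic for $m\ne0$.
Choose $\eta_0<1/4$ so small that $E_0$ remains a simple eigenvalue for $|\im q|\le\eta_0$, with $E_0$ and $u$ holomorphic and $\langle u,u\rangle=1$.
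Since $\re h(q)\ge E_0(\re q)-\eta_0^2$, we may also assume that $L_m^{-1}$ is uniformly bounded there for $m<0$.

As $m\to\infty$, we have $D_m(q)=\cos(2\pi\sqrt{m\omega})-\cos2\pi q+O(m^{-1/2})$.
By Rouch\'e's theorem there is an $m_1>m_*$ such that for $m\ge m_1$ the function $D_m$ has exactly two zeros per period in this strip.
Their imaginary parts tend to zero.
Fix $0<\eta<\eta_0$ such that no $D_m$ with $m\ge1$ vanishes on $|\im q|=\eta$, and such that for $1\le m<m_1$ all zeros in
\[
\B=\{|\im q|\le\eta\}
\]
are real.
Let $\R$ be the set of $m\ge1$ for which $D_m$ has a zero in $\B$.
It contains all resonant harmonics and all large $m$, and it is disjoint from $\F$.
For each $m\in\R$ there are, modulo one, either two simple zeros $\pm q_m$ with $\sin2\pi q_m\ne0$, or one double zero at $0$ or $1/2$.
This follows from evenness for $m\ge m_1$ and from Lemma~S2 for $m<m_1$.

\subsection{Cancelling a single harmonic}

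\noindent\textbf{Lemma A1.}
\emph{Let $m\in\R$ and let $Y$ be holomorphic in $\B$.
There is exactly one $d_m\in\mathbb C^2$ for which
$L_m^{-1}[Y+v(f_{+,m}S+f_{-,m}S^{-1})u]$ is holomorphic in $\B$.}

\smallskip
\noindent\emph{Proof.}
At a simple zero of $D_m$, the vector $L_m^{-1}z$ is regular exactly when $z$ lies in the range of $L_m$ at that point.
The operator is Fredholm and symmetric for the bilinear pairing, and its kernel is spanned by one vector $\tilde u$.
The condition is therefore $\langle\tilde u,z\rangle=0$.
Reflection exchanges $M_\pm=\langle\tilde u,S^{\pm1}u\rangle$.
The conditions at $\pm q_m$ thus form a linear system with determinant proportional to $M_+^2-M_-^2$, which is nonzero by Lemma~S1.

At a double zero $q_0$ the resonant eigenvalue $E_n(q)$ is simple, with a holomorphic eigenvector $\tilde u(q)$.
Regularity means that $\langle\tilde u,z\rangle$ vanishes to second order, so the determinant is $M_+'M_--M_+M_-'$.
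In the notation and normalization of Lemma~S1, put $\gamma=\tilde g/g$. Then
\[
M_+=\gamma M_-,\qquad g\,(\gamma^2-1)M_-=\frac{(E_n-E_0)\sin2\pi q}{\pi v}.
\]
Parity gives $\gamma^2=1$ at $q_0$, and the last expression has a simple zero there.
Hence $M_-\neq0$ and $\gamma'\ne0$, and the determinant $\gamma'M_-^2$ is nonzero. \hfill$\square$

\subsection{Floquet states on the boundary of the strip}

Let $\mathcal A_n$ be the space of periodic functions with finite norm $\|y\|_n=\sup_m(1+|m|)^n|y_m|$.
For $n\ge2$ one has $\|yz\|_n\le C\|y\|_n\|z\|_n$, also when one factor takes values in $\ell^2$.
Until the last subsection we treat $f=(f_+,f_-)$ as a pair of independent complex functions in a small ball of $\mathcal A_4^2$.

On the two lines $\partial\B$, the inverses $L_m^{-1}$ are bounded uniformly in $m\ne0$.
Indeed, for large $m$ the factorization $k^2-z=(k-\sqrt z)(k+\sqrt z)$ gives $|k^2-E_0-m\omega|\ge\eta\sqrt{m\omega}/4$, which dominates the hopping.
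For $m=0$ we let $L_0^{-1}$ denote the reduced inverse, which annihilates $u$.
With $V=v(e^{f_+}-1)S+v(e^{f_-}-1)S^{-1}$ and the normalization $\langle u,\psi_0\rangle=1$, Eq.~(\ref{floquet}) becomes
\begin{equation}
\psi_m=\delta_{m0}u+L_m^{-1}\big[(V+\varepsilon-E_0)\psi\big]_m,\qquad \varepsilon-E_0=-\langle u,(V\psi)_0\rangle .
\label{fixed}
\end{equation}
For small $f$ this is a contraction near $u$, both in the $\ell^2$-valued $\mathcal A_4$ norm and in the $L^2$ norm in time.
Its unique solution is analytic in $f$ and uniformly bounded on $\partial\B$.
It depends only on the set $q+\Z$, and so defines functions $\psi(k,t)$ and $\varepsilon(k)$ for $k\in\partial\B$.

\subsection{Bessel representation}

Set
\begin{equation}
\chi(k)=v^{-k}e^{-kf_+}\psi(k),\qquad \alpha=-\tfrac i2\dot f_+,\qquad \kappa=k+\alpha,\qquad \nu=2\kappa .
\end{equation}
Then $\|\chi(k)\|_4\le C^{1+|k|}$, and Eq.~(\ref{floquet}) reads
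\begin{equation}
(\kappa^2-S-\alpha^2-\varepsilon-i\partial_t)\chi=v^2e^{f_++f_-}S^{-1}\chi .
\label{chi}
\end{equation}
We diagonalize $\kappa^2-S$ with the triangular matrix $\N$ that converts a power series into a Neumann series of modified Bessel functions \cite{Watson}:
\begin{equation}
c(k)=(\N\chi)(k)=\sum_{j\ge0}N_j(\kappa)\chi(k-j),\qquad N_j(\kappa)=\frac{(-1)^j\nu\,\Gamma(\nu-j)}{j!}.
\label{neumann}
\end{equation}
Because $\alpha$ is small, the $\mathcal A_2$ norm of a holomorphic function of $\kappa$ is at most $C$ times its maximum on the disc $|\kappa-k|\le\eta/2$.
These discs stay away from the real axis, and on them $|\Gamma(\nu-j)|\le C^{1+|k|}|\Gamma(2k)|$ for all $j\ge0$.
This gives the rough bound
\begin{equation}
\|c(k)\|_2\le C_1^{1+|k|}\,|\Gamma(2k)|,\qquad k\in\partial\B .
\label{rough}
\end{equation}
It decays factorially as $\re k\to-\infty$.
It also holds for the sum of the norms of the terms in Eq.~(\ref{neumann}), which justifies the rearrangements below.

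We need three identities.
First, $N_{j-1}=-j(\nu-j)N_j$ implies
\begin{equation}
\N(\kappa^2-S)=\kappa^2\N .
\label{inter}
\end{equation}
The triangular matrix with entries $1/[j!\,\Gamma(\nu-j+1)]$ intertwines the same operators in the opposite direction.
It equals $\N^{-1}$, because multiplying it by $\N$ gives a matrix with unit diagonal that commutes with $\kappa^2$, whose entries are distinct.

Second, $\N S^{-1}=Z\N$ with
\begin{equation}
(Zc)(k)=\frac{c(k+1)}{(\nu+1)(\nu+2)}-\frac{2c(k)}{\nu^2-1}+\frac{c(k-1)}{(\nu-1)(\nu-2)} .
\end{equation}
On comparing coefficients of $\chi(k+1-j)$, this reduces to
\[
\frac{(\nu-j)(\nu-j+1)}{\nu+1}+\frac{2\nu j(\nu-j)}{\nu^2-1}+\frac{j(j-1)}{\nu-1}=\nu .
\]

Third, the matrix $X=(\partial_\alpha\N)\N^{-1}$ acts as $(Xc)(k)=\sum_{l\ge0}X_l\,c(k-l)$, with
\begin{equation}
X_0=\frac{2\Gamma'(\nu+1)}{\Gamma(\nu+1)},\qquad X_l=\frac{2\nu}{l(\nu-l)}\quad(l\ge1).
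\label{X}
\end{equation}
To see this, write $N_{j-l}(\kappa-l)=T_l-T_{l+1}$ with $T_l=(-1)^{j-l}\Gamma(\nu-l-j+1)/(j-l)!$ and $T_{j+1}=0$.
Summation gives $\nu\sum_{l=1}^jN_{j-l}(\kappa-l)=-jN_j(\kappa)$.
Thus every entry of $\N\kappa\N^{-1}$ below the diagonal in row $k$ equals $\nu$.
Differentiating Eq.~(\ref{inter}) gives $\kappa^2X-X\kappa^2=2(\N\kappa\N^{-1}-\kappa)$, which determines $X_l$ for $l\ge1$.
The diagonal follows from $N_0=\Gamma(\nu+1)$.

Applying $\N$ to Eq.~(\ref{chi}) now yields
\begin{equation}
(k^2-E_0-i\partial_t)c=(\varepsilon-E_0+ik\dot f_+)c-\tfrac12\ddot f_+\,Xc+v^2e^{f_++f_-}Zc .
\label{ceq}
\end{equation}
This equation improves the factorial bound (\ref{rough}) to a decaying one.

\medskip
\noindent\textbf{Lemma A2.}
\emph{For small $\|f\|_4$ and all $k\in\partial\B$, $\|c(k)\|_2\le C(1+|k|)^{-2}$.}

\smallskip
\noindent\emph{Proof.}
Fix a fiber and a large number $\Lambda$.
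For $\re k<\Lambda$ the claim follows from Eq.~(\ref{rough}).
For $\re k\ge\Lambda$ we have $|\im(k^2-E_0)|\ge\eta|k|$, so the operator on the left of Eq.~(\ref{ceq}) has an inverse of norm at most $1/(\eta|k|)$ on $\mathcal A_2$.
The components with $\re k\ge\Lambda$ therefore solve a linear equation $c=\mathcal Tc+z$, where $z$ collects the contributions of the other components.

The entry of $X$ connecting $k$ to $k'\ne k$ is bounded by $C$, and by $C/|k|$ when $|k'|\le|k|/2$.
Together with the factorial decay on the left, this gives $\|z(k)\|_2\le C_\Lambda|k|^{-2}$.

We estimate $\mathcal T$ in the norm $\sup_k\|c(k)\|_2/\mu(k)$ for the two weights
\[
\mu(k)=|k|^{-2}\qquad\text{and}\qquad\mu(k)=C_1^{\re k}|\Gamma(2k)| .
\]
Within the region $\re k\ge\Lambda$ we have $\|X_0\|_2\le C\log|k|$ and $\|X_l\|_2\le C/l$.
Both weights satisfy there
\[
\sum_{l\ge1,\ \re k-l\ge\Lambda}\frac{\mu(k-l)}{l}\le C|k|\mu(k),\qquad \mu(k\pm1)\le C|k|^2\mu(k).
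\]
For a sequence of unit norm, the first two terms on the right of Eq.~(\ref{ceq}) are thus at most $C\|f\|_4|k|\mu(k)$, and the third is at most $C\mu(k)$.
Hence $\|\mathcal T\|\le C(\|f\|_4+1/\Lambda)$ with $C$ independent of $\Lambda$.
For large $\Lambda$ and small $f$, the map is a contraction for both weights.
It has a fixed point in the smaller space, and its fixed point in the larger space is unique.
By Eq.~(\ref{rough}), $c$ belongs to the larger space, so it equals that fixed point. \hfill$\square$

\subsection{Gap functionals}

We now construct two functionals $G_m=(G_m^+,G_m^-)$ for each $m\in\R$, with the following properties.

(a) For fixed $f$, each $G_m^\pm$ is a linear functional of the values of $\psi$ on $\partial\B$, bounded uniformly for small $f$.
It vanishes if $\psi$ extends holomorphically to $\B$.

(b) Evaluated on the solution of Eq.~(\ref{fixed}), $G_m$ is analytic in $f$ and $|G_m(f)|\le Cm^{-4}$.

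(c) The part of $G_m(f)$ that is linear in $f$ has the form $Q_md_m$, with $2\times2$ matrices satisfying $\sup_m\|Q_m^{-1}\|<\infty$.

\subsubsection{High harmonics}

Orient $\partial\B$ positively, and define inside the strip
\[
\hat\chi(\zeta)=\frac1{2\pi i}\int_{\partial\B}\frac{e^{-(k-\zeta)^2}}{k-\zeta}\,\chi(k)\,dk .
\]
For $\rho\ge1$ and $k_n=n/2-\alpha(t)$, set
\begin{equation}
I_\rho(t)=\frac1{2\pi i}\int_{\partial\B}e^{-(k-\rho)^2}c(k,t)\,dk
-\sum_{j\ge0}\sum_{n\le j}\frac{(-1)^nn}{2\,j!\,(j-n)!}\,e^{-(k_n-\rho)^2}\hat\chi(k_n-j,t).
\label{I}
\end{equation}
If $\psi$ is holomorphic in $\B$, then $\hat\chi=\chi$.
The double sum is then the sum of the residues at the poles of the Gamma functions in Eq.~(\ref{neumann}), and $I_\rho=0$.

In general $\|\hat\chi(k_n-j)\|_2\le C^{1+|n|+j}$.
The norm of the double sum is therefore at most
\[
\sum_{n\in\Z}\frac{C^{1+|n|}}{|n|!}\,e^{-(n/2-\rho)^2/2},
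\]
which decays faster than any power of $\rho$.
Lemma~A2 bounds the integral, so $\|I_\rho\|_2\le C\rho^{-2}$.
For large $m$ we define $G_m^+$ through the $m$th Fourier coefficient,
\begin{equation}
G_m^+=\rho^{-2}(I_\rho)_m,\qquad\rho=\sqrt{m\omega}.
\end{equation}
We define $G_m^-$ in the same way after the reflection $k\to-k$, $f_+\leftrightarrow f_-$.
Properties (a) and (b) follow.

To prove (c), let $c^0$ and $c^1$ be the terms of order zero and one in $f$.
With the function $P$ of Eq.~(\ref{P}), write $u(k)=b(k)P(k;E_0(k))$.
The factor $b$ is periodic, holomorphic and nowhere zero in $\B$.
The static equation $(k^2-E_0)c^0=v^2Zc^0$ and Lemma~A2 show, by iteration, that $c^0$ decays faster than any exponential as $\re k\to+\infty$.
By Eq.~(\ref{rough}) the same holds as $\re k\to-\infty$.
The formula for $\N^{-1}$ gives
\[
v^{-k}\,\Gamma(k+1)^2u(k)=\sum_{k'\in k+\Z}c^0(k')\prod_{n\ge1}\Big(1-\frac{k'^2}{(k+n)^2}\Big).
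\]
The product is bounded by $e^{\pi|k'|}$ for $\re k\ge0$.
Letting $\re k\to\infty$ along a fiber gives $\sum_{k'}c^0(k')=b(k)$.
Since $X_l=4k/(k^2-k'^2)$ at $f=0$, with $k'=k-l$, it follows that
\begin{equation}
(Xc^0)(k)=\frac{4b(k)}{k}+O(|k|^{-3}),\qquad \re k\to+\infty .
\end{equation}

By time-translation invariance of the static problem, the $m$th harmonic at first order depends only on $d_m$.
Cauchy's estimate and Lemma~A2, applied to a drive with this single harmonic, give $|c^1_m(k)|\le C\rho^4|d_m|(1+|k|)^{-2}$.
Let $k=\rho+y\in\partial\B$ with $|y|\le\rho/2$.
In the linearization of Eq.~(\ref{ceq}), the term $Zc^1_m$ is $O(|d_m|)$, and terms containing $c^0(k)$ or $c^0(k\pm1)$ are smaller than any power of $1/\rho$.
What remains is
\[
(k^2-E_0-\rho^2)\,c^1_m(k)=\frac{2\rho^4b(k)}{k}f_{+,m}+O(\rho|d_m|).
\]
Because $|y|\ge\eta$, this gives $\rho^{-2}c^1_m=f_{+,m}\,b(\rho+y)/y+O(|d_m|/\rho)$.
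The region $|y|>\rho/2$ and the double sum in Eq.~(\ref{I}) contribute less than any power of $1/\rho$, again by Cauchy's estimate.
The residue at $y=0$ and its mirror image yield
\begin{equation}
Q_m=b(\sqrt{m\omega})\,\mathbb I+O(m^{-1/2}).
\end{equation}
As $|b|$ is bounded below, (c) holds for all large $m$.

\subsubsection{Low harmonics}

For the finitely many remaining $m\in\R$ we use functionals $\int_{\partial\B}\tau(k)\psi_m(k)\,dk$, where $\tau$ is holomorphic in $\B$ with Gaussian decay.
They satisfy (a) and (b).
By Lemma~A1 with $Y=0$, the first-order part of $\psi_m$ has a pole at some $k_0\in\B$ whenever $d_m\ne0$.
Its integral is then nonzero for $\tau=e^{-k^2}D_m(k)/(k-k_0)^l$ with a suitable $l\ge1$ not exceeding the order of the zero of $D_m$.
The linearized functionals therefore span the dual of $\mathbb C^2$.
We choose two independent ones as $G_m^\pm$, which completes (c).

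\subsection{Closing the gaps}

We return to real drives.
A bounded map into a sequence space with a weighted supremum norm is analytic if its components are.
By (b), $G=(G_m)_{m\in\R}$ is therefore analytic in the norm $\sup_m m^4|G_m|$.
By (a), $G(0)=0$.
By (c), its derivative at zero is invertible on the tones in $\R$ and vanishes on those in $\F$.
The implicit function theorem gives a unique small solution $d(\xi)$, supported on $\R$, of
\begin{equation}
G(\xi+d)=0 .
\label{G0}
\end{equation}
It is analytic and of order $\|\xi\|^2$.

So far Eq.~(\ref{G0}) is only a necessary condition for holomorphy.
To show that it is sufficient, fix $\|\xi\|=1$ and expand the drive $f(\lambda)=\lambda\xi+d(\lambda\xi)$ and the solution of Eq.~(\ref{fixed}) in powers of $\lambda$.
Denote the coefficients by $f^{(r)}$, $\psi^{(r)}$ and $\varepsilon^{(r)}$.
We claim that $\psi^{(r)}$ and $\varepsilon^{(r)}$ extend holomorphically to $\B$, and that $f^{(r)}$ and $\psi^{(r)}$ contain only harmonics $|m|\le rm_*$.

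For $r=1$ this holds because $\F\cap\R=\emptyset$.
Moreover $\varepsilon^{(1)}=0$, since the drive has zero mean.
Suppose the claim holds below an order $r\ge2$.
At order $r$, Eq.~(\ref{floquet}) reads
\begin{equation}
L_m\psi^{(r)}_m=v\big(f^{(r)}_{+,m}S+f^{(r)}_{-,m}S^{-1}\big)u+\delta_{m0}\,\varepsilon^{(r)}u+Y_m .
\end{equation}
Here $Y$ is a sum of products of lower-order terms, so it is holomorphic and contains only harmonics $|m|\le rm_*$.
For $m=0$ we find $\varepsilon^{(r)}=-\langle u,Y_0\rangle$ and a holomorphic $\psi^{(r)}_0$.
For all other $m\notin\R$, the inverse $L_m^{-1}$ is holomorphic.
For $m\in\R$, Lemma~A1 supplies tones that would make $\psi^{(r)}_m$ holomorphic, and these vanish for $m>rm_*$.
Call the real drive formed by these tones $\tilde f^{(r)}$, and put
\[
\tilde f(\lambda)=\sum_{n<r}\lambda^nf^{(n)}+\lambda^r\tilde f^{(r)} .
\]
The solution of Eq.~(\ref{fixed}) for this drive differs from a holomorphic function by $O(\lambda^{r+1})$.
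Property (a) gives $G_m(\tilde f(\lambda))=O(\lambda^{r+1})$ for each $m\in\R$.
Subtracting $G_m(f(\lambda))=0$ shows that $Q_m$ annihilates the $m$th tone of $\tilde f^{(r)}-f^{(r)}$.
By (c), $\tilde f^{(r)}=f^{(r)}$, which proves the claim.

Analyticity bounds $f^{(r)}$, and also $\psi^{(r)}$ and $\varepsilon^{(r)}$ on $\partial\B$, by $C^r$ for $r\ge1$, uniformly in the direction of $\xi$.
The norms of $\psi^{(r)}$ and $\varepsilon^{(r)}$ are periodic in $q$, so the maximum principle extends these bounds to $\B$.
For small $\lambda$ the series therefore converge throughout the strip and solve Eq.~(\ref{floquet}).
For real $q$ the evolution is unitary and $\psi$ is periodic and nonzero, so $\varepsilon$ is real.
This proves (i).
The tone $d_m$ first appears at an order $r\ge\max(2,m/m_*)$, which proves (ii).
Finally, a solution as in (iii), divided by $\langle u,\psi_0\rangle$, coincides on $\partial\B$ with the unique solution of Eq.~(\ref{fixed}).
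By (a) its drive satisfies Eq.~(\ref{G0}), and hence equals $\xi+d(\xi)$. \hfill$\square$

\bigskip
\centerline{\Large\textbf{Supplemental material}}

\section{Static properties of the sinusoidal lattice}

We use the following standard facts about Hill's and Mathieu's equations \cite{Magnus,DLMF}.
There is an entire function $\Delta$ such that $E$ is an eigenvalue of $h(q)$ exactly when $\Delta(E)=\cos2\pi q$.
The resolvent multiplied by $\Delta(E)-\cos2\pi q$ is holomorphic in $q$ and $E$.
One has $\Delta(E)=\cos(2\pi\sqrt E)+O(|E|^{-1/2})$ as $\re E\to\infty$ with $\im E$ bounded.
For $v>0$ all static gaps are open, and the two edges of each gap carry eigenfunctions of opposite parity.
On the closed band $n$, the derivative $\Delta'$ is nonzero with sign $(-1)^{n+1}$.
As $v\to0$, the length of the $j$th gap is asymptotic to a positive constant times $v^j$ \cite{Levy}.

\subsection{Interband matrix elements}

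Closed expressions for integrals of products of Mathieu functions are classical, see Sec.~28.28 of Ref.~\cite{DLMF}.
We derive the form needed here from the entire solution of the recurrence
\[
(k^2-E)P(k)=v[P(k-1)+P(k+1)],
\]
which is familiar from the quantum Toda chain \cite{Pasquier}.
It is normalized by
\begin{equation}
P(k;E)=\frac{v^k\varphi(k)}{\Gamma(k+1)^2},\qquad \varphi(k)=1-\frac Ek+O(|k|^{-2})\quad(|k|\to\infty,\ \re k\ge-2).
\label{P}
\end{equation}
Indeed, the recurrence is satisfied if
\[
\varphi(k)=1-\sum_{j\ge1}\Big[\frac{E\,\varphi(k+j)}{(k+j)^2}+\frac{v^2\varphi(k+j+1)}{(k+j)^2(k+j+1)^2}\Big].
\]
This is a contraction for $\re k\ge-2$ with $\re k$ or $|\im k|$ large, and one iteration gives the expansion.
The recurrence then continues $P$ to an entire function of $k$ and $E$.

The discrete Wronskian of two solutions is constant along $q+\Z$, and it vanishes if both decay in the same direction.
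An eigenvector of $h(q)$ is therefore unique up to a factor and is proportional to both $P(k)$ and $P(-k)$.
We define $g\ne0$ by $P(-k)=gP(k)$ for $k\in q+\Z$.

\medskip
\noindent\textbf{Lemma S1.}
\emph{Let $E\ne\tilde E$ be eigenvalues of $h(q)$ at a complex $q$ with $\sin2\pi q\ne0$, and let a tilde mark the quantities belonging to $\tilde E$.
Then $M_\pm=\langle\tilde P,S^{\pm1}P\rangle$ satisfy}
\begin{equation}
(\tilde g^2-g^2)\,(M_+,M_-)=\frac{(\tilde E-E)\sin2\pi q}{\pi v}\,(\tilde g,g).
\label{M}
\end{equation}
\emph{In particular, $\tilde g^2\ne g^2$ and $M_+^2\ne M_-^2$.}

\smallskip
\noindent\emph{Proof.}
The Wronskian $W(k)=P(k)P(-k-1)-P(k+1)P(-k)$ is entire and periodic, and it vanishes at $q$.
By Eq.~(\ref{P}) it is asymptotic to $\sin^2(\pi k)/(\pi^2v)$ as $|\im k|\to\infty$.
Hence
\[
W(k)=\frac{\cos2\pi q-\cos2\pi k}{2\pi^2v},
\]
and $\tilde P$ has the same Wronskian.
Consider
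\[
F_1(k)=\frac{P(k)\tilde P(-k-1)}{W(k)},\qquad F_2(k)=\frac{P(k+1)\tilde P(-k)}{W(k)}
\]
at a fixed small distance from the poles $\pm q+\Z$.

The function $\Phi(k)=\tilde P(k)\tilde P(-k-1)/W(k)$ is bounded there for $-3/2\le\re k\le-1/2$, and it obeys
\[
\Phi(k)=1+\frac{\tilde P(k+1)}{\tilde P(k-1)}\,\Phi(k-1).
\]
The ratio is $O(|k|^{-4})$, so $\Phi=1+O(|k|^{-4})$ for $\re k\ge-1/2$.
In this half-plane,
\[
F_1=\Phi(k)\frac{P(k)}{\tilde P(k)}=1+\frac{\tilde E-E}{k}+O(|k|^{-2}),\qquad
F_2=\Phi(k-1)\frac{P(k+1)}{\tilde P(k-1)}=O(|k|^{-4}).
\]
The substitution $k\to-k-1$ exchanges $P$ and $\tilde P$ in both functions, which gives the same expansions for $\re k\le-1/2$.

Integrating over large circles shows that the residues of $F_1$ sum to $\tilde E-E$ and those of $F_2$ sum to zero.
With $W'(\pm q)=\pm\sin(2\pi q)/(\pi v)$, these two statements read
\[
\tilde gM_+-gM_-=\frac{(\tilde E-E)\sin2\pi q}{\pi v},\qquad \tilde gM_--gM_+=0 .
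\]
They imply Eq.~(\ref{M}). \hfill$\square$

\subsection{Number of resonances per harmonic}

\noindent\textbf{Lemma S2.}
\emph{For $\Omega>0$, the function $\Delta(E_0(q)+\Omega)-\cos2\pi q$ has, on the real axis modulo one, either no zero, two simple zeros $\pm q$, or one double zero at $0$ or $1/2$.}

\smallskip
\noindent\emph{Proof.}
In the $j$th static gap write $(-1)^j\Delta(E)=\cosh2\pi y(E)$ with $y\ge0$, and let $y_j$ be the maximum of $y$.
We first show that $y_{j+2}<y_j$.

An energy in this gap is an eigenvalue at $q=j/2+iy$.
The set $q+\Z$ is invariant under $k\to-\bar k$, and $P(\bar k)=\overline{P(k)}$, so $|g|=1$.
At the gap edges $g$ is the parity of the eigenfunction and takes the two values $\pm1$.
The curve $z_j(E)=e^{-y}g^2$ therefore starts and ends at $1$, lies otherwise in the open unit disc, and winds an odd number of times around zero.
For $j\ne l$ of equal parity, Lemma~S1 shows that $z_j$ and $z_l$ meet only at $1$.

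Suppose that $y_j=y_l$.
Each curve then has a point that can be joined to zero without crossing the other.
Since each curve remains connected when the point $1$ is removed, each has nonzero winding number around all points of the other except $1$.
But both curves meet the negative real axis, and the outermost such point can be joined to infinity without crossing the other curve.
This is a contradiction, so $y_j\ne y_l$ for every $v>0$.

The heights are continuous in $v$.
As $v\to0$, $y_j$ is asymptotically proportional to the gap length, and hence to $v^j$, because the free discriminant has a nondegenerate extremum at $j^2/4$.
Thus $y_{j+2}<y_j$ for all $v>0$.

By the Marchenko-Ostrovskii representation \cite{MO}, $\Delta(E)=\cos2\pi k(E)$, where $k(E)$ maps the upper half-plane conformally onto the first quadrant with the slits $[j/2,\,j/2+iy_j]$ removed.
Band $n$ corresponds to $[n/2,(n+1)/2]$, and $k(E)=\sqrt E+o(1)$ at infinity in sectors away from the positive real axis.
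The ordering of the heights means that translation by an integer $l\ge1$ maps the slit quadrant into itself.
Hence $\sigma(E)=k^{-1}(k(E)+l)$ maps the upper half-plane into itself.
It sends $E_0(q)$ to $E_{2l}(q)$, and $\sigma(E)-E\sim2l\sqrt E$ along the imaginary axis.
Its Herglotz representation therefore has linear coefficient one and a nonzero positive measure $\mu$ that vanishes on the interior of the lowest band.
On that interior,
\[
\sigma'(E)=1+\int\frac{d\mu(E')}{(E'-E)^2}\ge1+c_l
\]
with a constant $c_l>0$.

Differentiating $\Delta(\sigma(E))=\Delta(E)$ gives $\Delta'(E_{2l}(q))\ge\Delta'(E_0(q))/(1+c_l)>\Delta'(E_0(q))$, including the band edges by continuity.
For odd $n$ we have $\Delta'(E_n)>0>\Delta'(E_0)$.
Thus $\Delta(E+\Omega)-\Delta(E)$ has a positive derivative at each of its zeros in the closed lowest band.
It therefore has at most one zero there, and that zero is simple.
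Substituting $E=E_0(q)$, whose only real critical points are the nondegenerate ones at $0$ and $1/2$, proves the lemma. \hfill$\square$

\end{document}
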